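\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ec}{\varepsilon_{\rm ch}}
\newcommand{\eM}{\varepsilon_M}

\begin{document}

\title{Analytic comparison of the full matrix element and the decay chain for the $W_R\to\ell\ell jj$ acceptance at the LHC (left-right symmetric model)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate analytically the error made in the $W_R\to\ell N\to\ell\ell jj$ acceptance when the polarizations of $W_R$ and of the heavy neutrino $N$ are ignored. For arbitrary cuts we give the best possible bounds. For the lepton--quark isolation cut $\Delta R>R$ we obtain the error through order $R^4$ for all masses, for Dirac and Majorana neutrinos. In the Majorana case we also give an explicit bound on the remainder of the leading term and a formula that holds uniformly in the boost of $N$. At the point studied by Bednik and Kirsanov the relative error is proved to be below 2.1\%, in contrast with their Monte Carlo value of 2.7\%; the series gives 1.1\%. For a light neutrino the error is large: the ratio of the true to the simplified acceptance tends to 1 for opposite-sign and to 2 for same-sign leptons.
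\end{abstract}

\section{Introduction}

The left-right symmetric model \cite{LR} adds to the Standard Model a charged boson $W_R$ of mass $M$ and a heavy neutrino $N$ of mass $m$, with the interaction
\begin{equation}
{\cal L}=\frac{g}{\sqrt2}W^+_{R\mu}\left(\bar u_R\gamma^\mu d_R+\bar N_R\gamma^\mu\ell_R\right)+{\rm h.c.}
\end{equation}
For $m<M$ the LHC experiments look for the reaction $d\bar u\to W_R^-\to L_1N$, $N\to L_2\,q\bar q'$ and its conjugate \cite{KS,ATLAS}. A Dirac neutrino gives leptons $L_1$, $L_2$ of opposite sign. A Majorana neutrino gives both sign combinations with equal probability.

A simplified simulation treats the reaction as a chain of decays of unpolarized particles. Bednik and Kirsanov \cite{BK} tested this by Monte Carlo for $M=1000$~GeV and $m=500$~GeV. They counted events in which all lepton--quark distances in the $\eta$--$\phi$ plane exceed 1. They reported a 2.7\% effect, and agreement of the Dirac and Majorana cases within 1\%.

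Later, Han, Lewis, Ruiz and Si derived the angular distributions and simulated the isolation cuts \cite{Han}. The loss of isolation for a boosted $N$ was studied in \cite{Mitra}, and simulations at next-to-leading order are available \cite{Mattelaer}. Spin effects in the two sign combinations were examined in \cite{Tastet,Ruiz}. Where these works treat isolation, they do it numerically, at chosen masses. We know of no analytic calculation of the isolation acceptance or of its error.

Our purpose is to provide one, for all masses. We work at tree level with narrow $W_R$ and $N$, neglect mixings and the other masses, and identify jets with quarks. Section~\ref{full} recalls known matrix elements. Sections~\ref{chain} and~\ref{calc} contain the derivations, and Section~\ref{res} the results. No simulation is used.

\section{Cross section with the full matrix element}\label{full}

We label the momenta as in \cite{BK}:
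\begin{itemize}
\item[$p_1,p_2$] -- the incoming down-type and up-type partons;
\item[$k_1,k_2$] -- the leptons $L_1$ and $L_2$;
\item[$q_1,q_2$] -- the outgoing down-type and up-type partons, called $d$ and $u$ below.
\end{itemize}
The neutrino momentum is $P=k_2+q_1+q_2$, and $r=m^2/M^2$. We put $\sigma=+1$ for opposite-sign and $\sigma=-1$ for same-sign leptons.

The Fierz identity reduces the two amplitudes to $\langle k_1p_2\rangle[p_1|P|q_1\rangle[q_2k_2]$ and $m\langle k_1p_2\rangle[p_1q_1]\langle q_2k_2\rangle$, times a common factor. The interference from exchanging identical leptons vanishes for a narrow $N$. Hence
\[
|{\cal M}_\sigma|^2\propto\frac{(k_1p_2)(k_2q_2)\,Y_\sigma}{[M^2-(q_1+q_2)^2]^2},\qquad
\begin{array}{l}Y_+=2(Pp_1)(Pq_1)-m^2(p_1q_1),\\ Y_-=m^2(p_1q_1).\end{array}
\]
Let $\vec b$ and $\vec n_d$ be the directions of $p_1$ and $q_1$ in the $N$ rest frame. Then $Y_\sigma=(Pp_1)(Pq_1)(1+\sigma\,\vec b\cdot\vec n_d)$, so that
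\begin{equation}\label{fact}
|{\cal M}_\sigma|^2\propto(k_1p_2)(Pp_1)\;\frac{(Pq_1)(k_2q_2)}{[M^2-(q_1+q_2)^2]^2}\;(1+\sigma\,\vec b\cdot\vec n_d).
\end{equation}
The down-type parton is a perfect spin analyser, like the lepton in top decay \cite{JK}. A Majorana sample selected without regard to the charges corresponds to $\sigma=0$. This cancellation is a known property of Majorana fermions \cite{BGK}.

Let $\theta$ be the angle between $k_1$ and $p_1$ in the $W_R$ frame, $c=\cos\theta$ and $S=\sin^2\theta$. Brackets $\av{\ldots}$ denote the average over uniform $c$. The production factor $(k_1p_2)(Pp_1)$, normalized to $\av W=1$, is
\begin{equation}\label{W}
W=\frac{3(1+c)[1+c+r(1-c)]}{2(2+r)}=1+\frac{3c}{2+r}+\alpha P_2(c),\qquad\alpha=\frac{1-r}{2+r},
\end{equation}
with $P_2=(3c^2-1)/2$.

\section{The process as a decay chain}\label{chain}

In the chain both decays are isotropic. The energies of $L_2$, $d$, $u$ in the $N$ frame, in units of $m/2$, are denoted $x$, $x_d$, $x_u$. Their distribution is the middle factor of (\ref{fact}):
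\[
h(x)\,x_d(1-x_d)\,dx\,dx_d,\qquad h=\frac{H}{(1-r+rx)^2},\qquad\frac1H=\sum_{k\ge0}\frac{r^k}{(k+3)(k+4)}.
\]
The full distribution is therefore the chain distribution times the weight $W(c)(1+\sigma\,\vec b\cdot\vec n_d)$. We write $\ec$ for the chain acceptance and $\varepsilon_+$, $\varepsilon_-$, $\eM$ for the true acceptances with $\sigma=1,-1,0$. The Dirac acceptance is $\varepsilon_+$.

At given $\ec$ the true acceptance is extremal for the selection that keeps the largest or the smallest weights (the Neyman--Pearson argument). Since $W$ increases with $c$, integrating it gives
\begin{equation}\label{any}
L(\ec)\le\eM\le1-L(1-\ec),\qquad L(\varepsilon)=\varepsilon^2\,\frac{3r+2(1-r)\varepsilon}{2+r}.
\end{equation}
If the selection is symmetric under reflection of the beam axis in the $W_R$ frame, only $1+\alpha P_2$ contributes. The extremal cuts are then $|c|<\ec$ and $|c|>1-\ec$, and
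\begin{equation}\label{sym}
-\frac\alpha2\,\ec(1-\ec^2)\le\eM-\ec\le\frac\alpha2\,\ec(1-\ec)(2-\ec).
\end{equation}
For $\sigma=0$ the variable $\vec b\cdot\vec n_d$ is uniform on $[-1,1]$, so in the same way
\begin{equation}\label{spin}
|\varepsilon_\pm-\eM|\le\eM(1-\eM).
\end{equation}

For the isolation cut we need the opening angle $\chi$ of a pair in the $N$ frame. Put $y=\sin^2(\chi/2)$. For the pair $(L_2,q)$ we have $x_q=(1-x)/(1-xy)$. The density of $y$ is then
\[
\int_0^1\frac{h\,x^2(1-x)^2}{(1-xy)^4}\,dx\times
\begin{cases}1-y,&q=d,\\ y(1-2xy+x^2y),&q=u.\end{cases}
\]
The sum of the two densities is
\[
g(y)=\int_0^1h\,x^2(1-x)^2k(x,y)\,dx,\qquad k=\frac1{(1-xy)^2}+\frac{2xy(1-y)}{(1-xy)^4}.
\]
Let $\vec n$ be the bisector of the pair. Then $\vec n\cdot\vec n_d$ equals $\sqrt{1-y}$ for $q=d$ and $-(x+x_u)\sqrt{1-y}/x_d$ for $q=u$. With this extra weight the sum becomes
\[
g_s(y)=\sqrt{1-y}\int_0^1h\,x^2(1-x)^2\,\frac{1-2y+x^2y^2}{(1-xy)^4}\,dx .
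\]
For the pair $(d,u)$ the density is
\begin{equation}\label{gdu}
g_{du}(y)=\int_0^1\frac{H\,x_d^2(1-x_d)^2\,dx_d}{[1-x_dy-rx_d(1-x_d)y]^2}\le\frac{H}{30(1-y)^2}.
\end{equation}
Equality holds at $y=0$. Also $g_{du}\le\frac13\max h$ for all $y$.

We define
\[
\mu_j=\int_0^1h\,x^{2+j}(1-x)^2dx,\qquad\kappa=4H\sum_{k\ge0}\frac{r^k}{(k+2)(k+3)^2(k+4)}.
\]
Here $\kappa$ is the mean of $1+\vec n_d\cdot\vec n_u=2(1-x_d)(1-x_u)/(x_dx_u)$. The values needed below are
\begin{center}
\begin{tabular}{c|cccc}
$r$&$H$&$\mu_0$&$\mu_1$&$\kappa$\\\hline
0&12&2/5&1/5&2/3\\
1/4&10.165&0.44648&0.21408&0.6119
\end{tabular}
\end{center}

Raising $r$ multiplies $h$ by a decreasing function of $x$. Therefore $\mu_1/\mu_0$ decreases with $r$. So does $g/\mu_0$, because $k$ increases with $x$. The constant $\mu_0$ is the mean of the decreasing function $6(1-x)^2/(3-2x)$, and it grows from $2/5$ to 1. Expanding $g/\mu_0$ at $r=0$, we get for all $r$
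\begin{equation}\label{cn}
\frac{g(y)}{\mu_0}\le\sum_{n\ge0}\frac{120(n+1)(2n+1)\,y^n}{(n+2)(n+3)(n+4)(n+5)}\le1+2y+\frac{15y^2}{7(1-y)}.
\end{equation}
The series converges at $y=1$, so $g$ is bounded uniformly in $r$.

\section{Description of the calculation}\label{calc}

Let $A_q$ and $B_q$ be the events $\Delta R(L_1,q)<R$ and $\Delta R(L_2,q)<R$, where $q=d,u$ and $R\le1$. Let $F_\sigma$ be the probability, at fixed $\theta$, that at least one of these four events occurs. Since $F_0$ is even in $c$,
\begin{equation}\label{delta}
\ec=1-\av{F_0},\qquad\varepsilon_\pm=1-\av{WF_\pm},\qquad\delta\equiv\eM-\ec=-\alpha\av{P_2F_0}.
\end{equation}
Distances are invariant under boosts along the beam, so these quantities do not depend on the parton densities. We use the notation
\[
T=\frac{(1-r)^2}{4r},\quad t=\frac{P_\perp}{m}=\sqrt{TS},\quad\gamma=\sqrt{1+t^2},\quad\Lambda=\max\Big(R^2,\frac{R^2}{4r}\Big).
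\]
In Sections~\ref{pairs}--\ref{rem} we assume $\Lambda\le1$. Note that $\gamma^2R^2\le\frac{25}{16}\Lambda$.

\subsection{Single pairs}\label{pairs}

Measure $\eta$ along $p_1$ from the rapidity of $N$, and $\phi$ from its azimuth. For a massless particle with direction $\vec n$ in the $N$ frame, let $v$ be its transverse momentum divided by its energy in that frame. Then
\begin{gather*}
1/v=\gamma\cosh\eta-t\cos\phi,\qquad v^2=(t+\gamma n_x)^2+n_y^2\le1/r,\qquad d\Omega=v^2d\eta\,d\phi,\\
\vec b=(-t,0,1)/\gamma,\qquad1-\vec b\cdot\vec n=ve^{-\eta}/\gamma,\qquad(\partial_\eta^2+\partial_\phi^2)\ln v=-v^2 .
\end{gather*}
Put $X=R^2v^2/4$ and denote the average over $\vec n$ by a bar. We find
\begin{equation}\label{mom}
\begin{aligned}
\overline X&=R^2(1+2t^2)/6,&\overline{X^2}&=R^4(1+6t^2+6t^4)/30,\\
\overline{X\,\vec b\cdot\vec n}&=-R^2t^2/6,&\overline{X^2\,\vec b\cdot\vec n}&=-R^4t^2(1+2t^2)/15 .
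\end{aligned}
\end{equation}

Let $z$ be the stereographic coordinate on the sphere of directions in the $N$ frame, centred at $\vec n$. As is well known, $e^{\eta+i\phi}$ is a fractional linear function of $z$. Its zero and pole $\beta_1,\beta_2$ are the beam directions. Let $w=\Delta\eta+i\Delta\phi$ be measured from $\vec n$. Matching two derivatives at $w=0$, with a suitable phase of $z$, gives
\begin{equation}\label{moeb}
z=\frac{v\tau}{1+\nu\tau},\qquad\tau=\tanh\frac w2,\qquad\nu=-(\partial_\eta-i\partial_\phi)\ln v .
\end{equation}
Here $v$ and $\nu$ are taken at $\vec n$, and $|\nu|^2=1+2tv\cos\phi-v^2\le\gamma^2$. The beams are at $\tau=\pm1$, that is, at $z=v/(\nu\pm1)$. Below $s=\sinh(w/2)$ and $C=\cosh(w/2)$.

\paragraph{The lepton $L_1$.} At its direction $\vec e$ we have $v^2=rS$ and $\nu=c$, and
\[
X_e=\frac{R^2rS}4,\qquad X_{-e}=\frac{R^2S}{4r},\qquad\omega\equiv1-\vec b\cdot\vec e=\frac{2r(1-c)}{1+c+r(1-c)}.
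\]
Averaging the weight over the other two particles gives
\begin{equation}\label{A}
\Pr A_d+\Pr A_u=\frac1{4\pi}\int_{|w|<R}(2+\sigma\kappa\,\vec b\cdot\vec n)\,v^2\,d^2w ,
\end{equation}
where $\vec n$ and $v$ now refer to the running point.

\paragraph{The lepton $L_2$.} Centre $z$ on the bisector $\vec n$ of the pair, so that the particles are at $\pm z$ with $|z|=\tan(\chi/4)<1$. In the chain, $\vec n$, $\arg z$ and $\xi=4|z|^2$ are independent. Since $y=\xi/(1+\xi/4)^2$, the densities $g$ and $g_s$ become
\[
G=g\,\frac{dy}{d\xi}=\mu_0+(4\mu_1-\mu_0)\xi+O(\xi^2),\qquad G_s=\mu_0+(4\mu_1-\tfrac72\mu_0)\xi+O(\xi^2).
\]
A rotation by $\pi$ around $\vec n$ does not change $\Delta R$. We may therefore replace $\vec b\cdot\vec n_d$ by $(\vec b\cdot\vec n)(\vec n\cdot\vec n_d)$.

Let $w$ now be the separation of the two particles. By (\ref{moeb}), $\tanh(w/2)=2vz/[v^2+(1-\nu^2)z^2]$. One root of this equation is
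\[
z=\frac v4Z(w),\qquad Z=\frac{4s}{C+Q}=w+O(w^3),\qquad Q=\sqrt{1+\nu^2s^2}.
\]
For $|w|<R$ we have $\gamma|s|<0.652$, $v|s|<1.05$ and ${\rm Re}\,(C+Q)>1.63$, so this root has $|z|<1$. The other root has modulus $|\beta_1-\beta_2||C+Q|/(2|s|)$. This exceeds 1, because $|\beta_1-\beta_2|\ge1/\gamma$, the sine of half the angle between the beams. Thus $z(w)$ maps the disc $|w|<R$ one-to-one onto the rejected configurations, and exactly
\begin{equation}\label{B}
\Pr B_d+\Pr B_u=\int\frac{d\Omega_n}{4\pi}\,\frac4\pi\int_{|w|<R}\big[G(\xi)+\sigma\,\vec b\cdot\vec n\,G_s(\xi)\big]\,|z'(w)|^2d^2w .
\end{equation}

Write $Z=w\sum c_jw^{2j}$ and $Z^2=w^2\sum d_jw^{2j}$. The powers of $w$ are orthogonal on the disc, so
\begin{equation}\label{pars}
\begin{aligned}
\frac4\pi\int|z'|^2d^2w&=XI_1,&I_1&=\sum_{j\ge0}(2j+1)|c_j|^2R^{4j},\\
\frac4\pi\int\xi|z'|^2d^2w&=\frac{X^2}2I_2,&I_2&=\sum_{j\ge0}(j+1)|d_j|^2R^{4j}.
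\end{aligned}
\end{equation}
Both sums equal $1+O(R^4)$ at fixed masses.

\subsection{Expansion in $R$}\label{exp}

We expand (\ref{B}) with (\ref{pars}). In (\ref{A}) we use that the mean of a function $f$ over the disc is $f+R^2\nabla^2f/8+O(R^4)$. At $\vec e$ the ratio $\nabla^2f/f$ equals
\[
D_1=4c^2-2rS\quad\mbox{for }f=v^2,\qquad D_2=(1+3c)^2-3rS\quad\mbox{for }f=e^{-\eta}v^3 .
\]

Three intersections of events contribute at order $R^4$:
\begin{itemize}
\item In $A_d\cap A_u$ both quarks are near $\vec e$. This gives $\frac H{30}X_e^2(1+\sigma\,\vec b\cdot\vec e)$.
\item In $A_d\cap B_d$ both $d$ and $L_2$ are near $\vec e$. This gives $\mu_0X_e^2(1+\sigma\,\vec b\cdot\vec e)$.
\item In $A_u\cap B_d$ momentum balance puts $d$ and $L_2$ near $-\vec e$. This gives $\mu_0X_eX_{-e}(1-\sigma\,\vec b\cdot\vec e)$.
\end{itemize}
The intersections $A_q\cap B_u$ are $O(R^6)$, since the $(L_2,u)$ density vanishes at $y=0$. The sets $B_d\cap B_u$ and $A_d\cap A_u\cap B_d$ are empty for small $R$, since the three momenta add up to zero. Inclusion and exclusion give
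\begin{equation}\label{F}
\begin{aligned}
F_\sigma={}&\mu_0\overline X+\tfrac12(4\mu_1-\mu_0)\overline{X^2}+2X_e\big(1+\tfrac18R^2D_1\big)-(\mu_0+\tfrac H{30})X_e^2-\mu_0X_eX_{-e}\\
&+\sigma\Big\{\mu_0\overline{X\,\vec b\cdot\vec n}+\tfrac14(8\mu_1-7\mu_0)\overline{X^2\,\vec b\cdot\vec n}+\kappa X_e\big[1-\omega+\tfrac18R^2(D_1-\omega D_2)\big]\\
&\qquad-(1-\omega)\big[(\mu_0+\tfrac H{30})X_e^2-\mu_0X_eX_{-e}\big]\Big\}+o(R^4).
\end{aligned}
\end{equation}
The intersections are $O(R^4)$ uniformly in $\theta$ by Section~\ref{rem}, because the spin weight is at most 2. Hence (\ref{F}) may be integrated over $\theta$. All the integrals are polynomial:
\begin{equation}\label{ang}
W\omega=\frac{3rS}{2+r},\qquad\av{S^k}=\frac{(2k)!!}{(2k+1)!!},\qquad\av{P_2S^k}=-\frac{k\,\av{S^k}}{2k+3}.
\end{equation}

\subsection{The remainder}\label{rem}

In this subsection $\sigma=0$. We use two kinematic facts. The angle between two particles in the $W_R$ frame does not exceed their $\Delta R$. Next, by aberration, the boost to the $N$ frame multiplies $\tan(\psi/2)$, for a cone of half-angle $\psi$, by at most $1/\sqrt r$. For a cone around $L_1$ the factor is $\sqrt r$.

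\paragraph{Events $B_q$.} The two facts give $|z|\le\tan(R/4)/\sqrt r$. Hence $\xi\le1.044\Lambda$ and $y<0.657$. In this range
\begin{equation}\label{G}
\mu_0(1-\xi)\le G\le\mu_0(1+\xi),\qquad\mbox{and}\qquad G\ge\mu_0\quad\mbox{if }r\le\tfrac14 .
\end{equation}
To see this, put $u=\xi/4\le0.261$, so that $dy/d\xi=(1-u)/(1+u)^3$. The first inequality follows from $k\ge1$. By (\ref{cn}), the second follows from
\[
(1+u)^2+8u+\frac{240u^2}{7(1-u)^2}\le\frac{(1+4u)(1+u)^5}{1-u}.
\]
The right side exceeds $1+10u+40u^2+90u^3+135u^4$. It remains to note that $240/[7(1-u)^2]\le34.3+110u\le39+90u+135u^2$, where the first step uses convexity.

For the third inequality, $dy/d\xi\ge1-y$. Jensen's inequality gives $g\ge\mu_0k(x_0,y)$ with $x_0=0.47<\mu_1/\mu_0$. The condition $(1-y)k(x_0,y)\ge1$ is equivalent to
\[
2x_0(1-y)^2/(1-x_0y)^2\ge1-2x_0+x_0^2y .
\]
The left side decreases and the right side increases with $y$. At $y=0.657$ they are 0.231 and 0.205.

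To bound $I_1$ and $I_2$, write $w/Z=\frac w4\coth\frac w4+\frac w4(Q-1)/s$. The Taylor coefficients of $w/Z-1$ are bounded in modulus by those of $V(\sqrt\Lambda\,w/R)$, where
\[
V(\varrho)=1-\frac\varrho4\cot\frac\varrho4+\frac{\varrho\,\big[1-\sqrt{1-\frac{25}{16}\sinh^2(\varrho/2)}\,\big]}{4\sinh(\varrho/2)}=u_1\varrho^2+\ldots
\]
Here $u_1=\frac1{48}+\frac{25}{256}$, $V(1)<0.1367$ and $V'(1)<0.3229$. So $Z/w$ has the majorant $U=1/(1-V)$, with $U<1.1584$ and $U'<0.4333$ at $\varrho=1$. In (\ref{pars}) we keep the $j=1$ term and bound the rest by a product of two sums:
\begin{align*}
I_1-1&\le\Lambda^2\big[3u_1^2+(U+U'-1-3u_1)(U-1-u_1)\big]<0.052\Lambda^2,\\
I_2-1&\le8u_1^2+(U^2+UU'-1-4u_1)(U^2-1-2u_1)<0.16 .
\end{align*}
Together with (\ref{G}) and $I_1\ge1$ this gives
\begin{equation}\label{Bb}
-0.58\,\mu_0\overline{X^2}\le\Pr B_d+\Pr B_u-\mu_0\overline X\le\mu_0\big(0.052\Lambda^2\overline X+0.58\,\overline{X^2}\big).
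\end{equation}
For $r\le1/4$ the left side can be replaced by zero.

\paragraph{Events $A_q$.} Each has probability $p=\frac1\pi\int|z'|^2(1+|z|^2)^{-2}d^2w$, with $z$ from (\ref{moeb}) and $z'=\sqrt{rS}/[2(C+cs)^2]$. The cone around $L_1$ gives $p\le r\tan^2(R/2)$.

We use Dufresnoy's inequality \cite{Duf}. If a function meromorphic in $|w|<R$ vanishes at the origin and covers a fraction $p<1$ of the sphere, then $R^2|z'(0)|^2\le p/(1-p)$. For the upper bound we drop the denominator in $p$ and expand $(C+cs)^{-2}=1-cw+\ldots$ Thus
\begin{equation}\label{Ab}
X_e-X_e^2\le p\le X_e(1+c^2R^2/2)+E ,
\end{equation}
where $E\ge0$ collects the higher powers of $w$. The substitution $c=\tanh\eta_0$ gives, with $\phi={\rm Im}\,w$,
\[
\av{S|C+cs|^{-4}}=\frac{2(1-\phi\cot\phi)}{\sin^2\phi}\le\frac23+\frac4{15}\phi^2+0.078\,\phi^4 .
\]
The last step holds because the series has positive coefficients and equals 1.011 at $\phi=1$. The first two terms reproduce the mean of $X_e(1+c^2R^2/2)$. The mean of $\phi^4$ over the disc is $R^4/8$, so $\av E\le0.0025\,rR^6$.

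\paragraph{Intersections.} The direction of either quark is independent of the opening angles. The events $A_d\cap B_u$ and $A_u\cap B_d$ require $\xi\le1.044\Lambda$. By (\ref{G}) they give together at most $1.589\mu_0\Lambda p$.

In $A_q\cap B_q$ the segment from $q$ to $L_2$ has $|\phi|\ge\pi-2$. On it $1/v\ge\gamma+t\cos2\ge\sin2$. Hence $\chi\le R/\sin2$ and $\xi\le0.319\Lambda$, and the two such events give at most $0.370\mu_0\Lambda p$.

In $A_d\cap A_u$ we have $y\le4\lambda/(1+\lambda)^2$ with $\lambda=r\tan^2(R/2)$. By (\ref{gdu}) its probability is at most $0.4\lambda p/(1-y)^2$ at this largest $y$. This is below $0.0545\Lambda p$ for $r\le1/4$ and below $1.41\Lambda p$ for all $r$.

For $B_d\cap B_u$ we work in the $W_R$ frame. Put $\gamma_0=P^0/m$ and $a=(Pk_2)/(mk_2^0)\ge\sqrt r$. Both quarks are within the angle $R$ of $L_2$, so the projection of $\vec P$ on $\vec k_2$ is at least $k_2^0+(P^0-k_2^0)\cos R$. This means
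\[
x\le2a\gamma_0-a^2/\sin^2(R/2)\le1-r\cot^2(R/2)\le0.163\Lambda ,
\]
where we used that the second expression decreases for $a\ge\sqrt r$. Since $x>0$, we also have $r<0.3$ and $a<1/\gamma_0$. The latter condition confines $L_2$ to one hemisphere in the $N$ frame. The density of $x$ is at most $hx^2/2$ with $h\le12/0.49$. So $\Pr(B_d\cap B_u)\le0.009\Lambda^2$.

Altogether,
\begin{equation}\label{O}
0\le2p+\Pr B_d+\Pr B_u-F_0\le K\Lambda p+0.009\Lambda^2 ,
\end{equation}
with $K=0.93$ for $r\le1/4$ and $K=3.4$ otherwise.

\paragraph{The sum.} Let $\Delta=F_0-\mu_0\overline X-2X_e$. For $r\le1/4$ and fixed $\Lambda$, the quantities $R$, $\mu_0$, $X_e$, $\overline X$, $\overline{X^2}$ all increase with $r$. We may therefore evaluate the bounds (\ref{Bb})--(\ref{O}) at $r=1/4$:
\begin{equation}\label{enc}
\begin{aligned}
\Delta&\ge-\Lambda^2(0.009+0.0582S+0.008S^2),\\
\Delta&\le\Lambda^2(0.0126+0.096S-0.046S^2)+2E,\qquad\av{2E}\le0.00125\Lambda^2 .
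\end{aligned}
\end{equation}
For $k=0,1,2$ the mean of $S^k$ times the negative part of $P_2$ is, in modulus, 0.19245, 0.17962, 0.16862. With the positive part it is 0.19245, 0.04629, 0.01624. Using these numbers and $-\frac12\le P_2\le1$, we obtain
\begin{equation}\label{r1}
-0.021\Lambda^2\le-\av{P_2\Delta}\le0.018\Lambda^2\qquad(r\le1/4).
\end{equation}
For $r>1/4$ we use $\mu_0\le1$, $t^2\le9/16$, $X_e\le\Lambda S/4$ and $p\le0.3\Lambda$. They give $-1.28\Lambda^2\le\Delta\le0.21\Lambda^2+2E$, and hence $|\av{P_2\Delta}|\le0.3\Lambda^2$.

\subsection{Arbitrary boost}\label{boost}

We now drop the condition on $\Lambda$. Centre the stereographic coordinate on the direction $\vec n=(1,0,0)$ of the motion of $N$, and call it $\zeta$. There $\nu=0$ and $v=v_0=\gamma+t$, so $\tau=\zeta/v_0$. Let $\Phi(\lambda)$ be the chain probability that $\min_q|\zeta_{L_2}-\zeta_q|<\lambda$. It does not depend on $t$. We show that
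\begin{equation}\label{scal}
F_0=\Phi(Rt)+O(R^2),
\end{equation}
uniformly in $\theta$ and in the masses.

The events $A_q$ contribute at most $2\tan^2(R/2)$. Since $g$ is bounded, it suffices to compare the events $\Delta R<R$ and $|\tau_1-\tau_2|<R/2$ for two independent isotropic particles. Each $\tau$ has the density
\[
\frac{v_0^2}{\pi(1+v_0^2|\tau|^2)^2}\le\frac{\rm const}{|\tau|^2(1+|\tau|^2)}.
\]
Label the particles so that $|\tau_1|\le|\tau_2|$. If $|\tau_1|>1/2$, the density of the second particle is bounded both in the $\tau$ plane and in the $\eta$--$\phi$ plane. Both events then have probability $O(R^2)$.

If $|\tau_1|\le1/2$, we use $\tanh(w/2)=(\tau_2-\tau_1)/(1-\tau_1\tau_2)$ for the separation $w$. The two events differ only when $\tau_2$ lies in a ring around $\tau_1$ with radii of order $R$ and area $O(R^2(R^2+|\tau_1|^2))$. The density there is $O(1/(R^2+|\tau_1|^2))$, so the probability is again $O(R^2)$.

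Thus $F_0=\Phi(Rv_0/2)+O(R^2)$. Finally, $0<v_0^2/4-t^2\le1/2$, and $\Phi$ has a bounded derivative with respect to $\lambda^2$. This proves (\ref{scal}).

Put $f(\lambda)=\av{\Phi(\lambda\sqrt S)}$. Then
\begin{equation}\label{abel}
-\av{P_2\,\Phi(\lambda\sqrt S)}=\frac12\Big[f(\lambda)-\frac3{\lambda^3}\int_0^\lambda f(\lambda')\lambda'^2d\lambda'\Big].
\end{equation}
Indeed, if $\Phi$ is a unit step at $\lambda_0<\lambda$, both sides equal $(c_0-c_0^3)/2$ with $c_0^2=1-\lambda_0^2/\lambda^2$. Any distribution function is a mixture of steps.

It remains to consider $r\to0$ at fixed $R$, for any $\sigma$. Call a decay product far if its distance from $N$ in the $\eta$--$\phi$ plane exceeds a small fixed number. As $t\to\infty$, a given particle is far with probability $O(t^{-2})$. Two are far with probability $O(t^{-4})$, because all pair densities are bounded. An event with at most one far particle can be accepted only if that particle is $L_2$.

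The density of $L_2$ is $(1-\frac\sigma3\,\vec b\cdot\vec n)\,v^2/4\pi$, since the mean cosine between $L_2$ and $d$ is $-1/3$ at $r=0$. In the far region $\vec b\cdot\vec n\to1$, and $tv$ tends to $1/(\cosh\eta-\cos\phi)$ from below. Letting the small distance go to zero after $t\to\infty$, we find
\[
1-F_\sigma=\frac{J}{t^2}\Big(1-\frac\sigma3+o(1)\Big),\qquad J=\frac1{4\pi}\int_{\eta^2+\phi^2>R^2,\ |\phi|<\pi}\frac{d\eta\,d\phi}{(\cosh\eta-\cos\phi)^2}.
\]
In the average over $c$, a region of bounded $t$ contributes $O(r)$. The rest is logarithmically enhanced near $c=\pm1$, where the mean of the two values of $W$ tends to $3/2$. Hence
\begin{equation}\label{light}
\ec\sim2Jr\ln\frac1r,\qquad1-\av{WF_\sigma}\sim\frac32\Big(1-\frac\sigma3\Big)\ec .
\end{equation}

\section{Results}\label{res}

\paragraph{Arbitrary cuts.} The inequalities (\ref{any})--(\ref{spin}) hold for all masses, and each is attained by some cut. In particular, for charge-blind cuts symmetric in the beam direction, the Majorana error never exceeds $\alpha/(3\sqrt3)<9.7\%$ of the produced events.

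\paragraph{The isolation cut.} Equations (\ref{delta}), (\ref{F}) and (\ref{ang}) give, for any fixed $0<m<M$,
\begin{equation}\label{main}
\delta=\eM-\ec=\delta_2R^2+\delta_4R^4+o(R^4),\qquad\delta_2=\frac{\alpha\,[\mu_0(1-r)^2+6r^2]}{90r},
\end{equation}
\[
\delta_4=\frac{2\alpha}{105}\Big[\frac{(4\mu_1-\mu_0)T(7+8T)}{10}-\frac r4-r^2-\frac{\mu_0(1+r^2)}2-\frac{Hr^2}{60}\Big].
\]
The Dirac (opposite-sign) and same-sign acceptances are
\begin{equation}\label{dirac}
\varepsilon_\pm=\eM\pm(s_2R^2+s_4R^4)+o(R^4),\qquad s_2=\frac{\mu_0(1-r)^2(3+2r)-6\kappa r^2(3-2r)}{60r(2+r)},
\end{equation}
\begin{align*}
s_4=-\frac1{35(2+r)}\Big\{&\frac{(7\mu_0-8\mu_1)T\,[7(3+2r)+8T(4+3r)]}{30}+\frac{\kappa r(5-22r+12r^2)}4\\
&+\frac{4-3r}2\Big[\mu_0(1-r^2)-\frac{Hr^2}{30}\Big]\Big\}.
\end{align*}
For $R\le\min(1,2m/M)$ and $m\le M/2$, the bound (\ref{r1}) gives
\begin{equation}\label{final}
-0.021\,\alpha\Big(\frac{RM}{2m}\Big)^4\le\delta-\delta_2R^2\le0.018\,\alpha\Big(\frac{RM}{2m}\Big)^4 .
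\end{equation}
For $m>M/2$ and $R\le1$ we have $|\delta-\delta_2R^2|\le0.3\,\alpha R^4$.

\paragraph{The point of Bednik and Kirsanov.} For $m/M=1/2$ we have $\alpha=1/3$, $\delta_2=0.00928$ and $\delta_4=-0.00068$. At $R=1$ the series truncated at $R^4$ gives $\ec=0.770$ and $\delta=0.86\%$, a relative error of 1.1\%. We do not claim this precision for the exact value. What (\ref{enc}) and (\ref{final}) prove is
\[
\ec>0.73,\qquad0.2\%<\delta<1.53\%,\qquad\delta/\ec<2.1\%.
\]
Thus the chain underestimates the acceptance, and the value 2.7\% of \cite{BK} is too large as either an absolute or a relative difference. We have understood their simplified $W_R$ decay to be isotropic. If it kept the factor (\ref{W}), the Majorana error would be exactly zero. We cannot identify the origin of the discrepancy. For the narrower cone $R=0.4$ at the same masses, (\ref{final}) gives $0.130\%<\delta<0.164\%$.

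\paragraph{A boosted neutrino.} Let $R_{\min}$ be the smallest of the four lepton--quark distances. Combining (\ref{scal}) and (\ref{abel}) and integrating by parts, we obtain
\begin{equation}\label{third}
\delta=\frac\alpha2\int_0^R\Big(\frac{R_{\min}}R\Big)^3dP_{\rm ch}(R_{\min})+O(R^2),
\end{equation}
where $P_{\rm ch}$ is the distribution of $R_{\min}$ in the chain. The constant in $O(R^2)$ does not depend on the masses; we have not evaluated it. This formula covers the region $m/M\lesssim R$, where the series (\ref{main}) is not useful. The error can there be read from the $R_{\min}$ histogram of the simplified simulation alone. Up to $O(R^2)$, it is positive and at most $\alpha/2$ times the rejected fraction.

\paragraph{Dirac and Majorana neutrinos.} The two terms of $s_2$ come from $L_2$ and $L_1$ and cancel at $m/M\approx0.55$, close to the point chosen in \cite{BK}. The agreement of the two cases reported there does not extend to other masses. By (\ref{light}), for $m/M\to0$ at any fixed $R\le1$,
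\begin{equation}
\frac{\varepsilon_+}{\ec}\to1,\qquad\frac{\eM}{\ec}\to\frac32,\qquad\frac{\varepsilon_-}{\ec}\to2 .
\end{equation}
These limits are approached logarithmically. They refer to the isolation cut alone, and thresholds on the transverse momenta would modify them. For this cut a light Majorana neutrino yields twice as many accepted same-sign as opposite-sign events, while the decay chain predicts equal numbers.

\begin{thebibliography}{99}
\bibitem{LR} R.~N.~Mohapatra and J.~C.~Pati, Phys. Rev. D {\bf 11} (1975) 566; G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D {\bf 12} (1975) 1502.
\bibitem{KS} W.-Y.~Keung and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 50} (1983) 1427.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2304.09553.
\bibitem{BK} G.~Bednik and M.~Kirsanov, arXiv:1111.6582.
\bibitem{Han} T.~Han, I.~Lewis, R.~Ruiz and Z.-g.~Si, arXiv:1211.6447.
\bibitem{Mitra} M.~Mitra, R.~Ruiz, D.~J.~Scott and M.~Spannowsky, arXiv:1607.03504.
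\bibitem{Mattelaer} O.~Mattelaer, M.~Mitra and R.~Ruiz, arXiv:1610.08985.
\bibitem{Tastet} J.-L.~Tastet and I.~Timiryasov, arXiv:1912.05520.
\bibitem{Ruiz} R.~Ruiz, arXiv:2008.01092.
\bibitem{JK} M.~Je\.zabek and J.~H.~K\"uhn, Nucl. Phys. B {\bf 320} (1989) 20.
\bibitem{BGK} A.~B.~Balantekin, A.~de~Gouv\^ea and B.~Kayser, arXiv:1808.10518.
\bibitem{Duf} J.~Dufresnoy, Ann. Sci. \'Ecole Norm. Sup. {\bf 58} (1941) 179; for a general form see S.~Yamashita, J. Inequal. Appl. {\bf 5} (2000) 191.
\end{thebibliography}

\end{document}
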